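\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PSp{PSp}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\loc{loc}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\ffi}{\mathbb F}

\begin{document}
\title[Monomial subspaces and stable exotic groups]{Monomial subspaces of separably closed fields and stable exotic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

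\begin{abstract}
We expand a separably closed field by a chain of subfields, a $p$-basis, and subspaces spanned by monomials of bounded degree, and determine exactly when the result is stable. When the sets of monomials are closed under division, the multiplicative groups generated by the subspaces can be added without loss of stability. This extends a theorem of Chatzidakis and Cherlin and solves two of their problems.

We then turn to the simple groups $\SL_2(L)$ and $\PSp_4(L_0,K_0)$, and prove that they are stable for all the coordinate systems in that theorem. Every stable structure in a finite language is interpretable in a stable group $\SL_2(L)$. On the other hand, stability of $(K,L)$ does not imply stability of $\SL_2(L)$ in general.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide, for a large class of coordinate systems, whether the exotic simple groups of Timmesfeld \cite{Ti} and of Tits and Weiss \cite{TW} are stable. The subject was opened by Chatzidakis and Cherlin \cite{CC}. There are two things to do: one must find stable fields with suitable distinguished subspaces, and one must pass from these to the groups. We describe the second difficulty first, since it dictates what has to be proved about fields.

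\subsection{The groups and their tori}
Let $K$ be an imperfect field of characteristic $2$, and $L$ a $K^2$-subspace of $K$ containing $K^2$. The upper and lower unitriangular matrices with entries in $L$ generate a simple group $\SL_2(L)$. Its diagonal subgroup is parametrized by
\[T(L)=\text{the subgroup of $K^\times$ generated by $L\setminus\{0\}$}.\]
The group $\PSp_4(L_0,K_0)$ of a Moufang quadrangle of indifferent type involves two such tori.

Nothing bounds the number of factors in an element of $T(L)$, so there is no reason for $T(L)$ to be definable in $(K,L)$. In \cite{CC} the torus is therefore enlarged, which gives a stable group with simple commutator subgroup. The simple group itself is shown to be stable in some cases where $T(L)$ is the multiplicative group of a field, and Question 4.12 there asks whether it always is. We shall see that it need not be, and that $T(L)$ can really be undefinable. So the torus has to be added to the field as a new predicate.

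\subsection{The model theory of the fields}
Let $K$ be separably closed, with subfields $K^p=K_0\le K_1\le\dots\le K_{m+1}=K$, and let $R_i$ be a $K_i$-subspace of $K_{i+1}$. Theorem 2.2 of \cite{CC} proves stability of this structure under an independence hypothesis: $R_i$ has a basis consisting of $1$ and a set which is $p$-independent over $K_i$. Problems 2.8 of \cite{CC} ask about the first cases in which this fails, namely $\sum_j K_1[a_j]$ and $\sum_j K_1[a_j,b_j]$. We know of no later work on these problems. The restriction to separably closed fields is now known to be necessary: Conant, Freitag, Terry and Ye \cite[Theorem 1.1]{CFTY} have proved that every infinite stable field of positive characteristic is separably closed.

Like the proof in \cite{CC}, ours ends with a back-and-forth argument between $p$-bases. The work lies in finding a suitable $p$-basis in a saturated model, where elements have infinite support. For this we adapt the derivation argument by which Erman, Sam and Snowden show that ultrapowers of polynomial rings are polynomial rings \cite[\S 2]{ESS}. We make that argument keep track of supports, in a Noetherian topology of the kind studied by Pillay and Srour \cite{PS}, and we extend it to logarithmic derivatives. The resulting $p$-basis plays the part of a transversal in Mekler's construction \cite{Me}, which is also the model for Theorem \ref{universal}.

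\subsection{Main results}
The notation is explained at the start of \S\,2.

\medskip\noindent\textbf{Theorem \ref{main}.} \emph{Let each $R_i$ be spanned by a set $D_i$ of monomials of bounded degree in a $p$-basis $B_i$ of $K_{i+1}$ over $K_i$. Then $(K,(K_i),(B_i),(R_i))$ is stable if and only if the $D_i$ form a stable hypergraph and satisfy a chain condition. In that case it remains stable when we add $T(R_i)$ for every $D_i$ which is closed under division.}

\medskip
This covers the structures of \cite[Theorem 2.2]{CC}, now with their tori, and it solves both problems affirmatively. For the groups we obtain the following.

\medskip\noindent\textbf{Theorems \ref{rank1} and \ref{rank2}.} \emph{If the structure above is stable and $p=2$, the simple groups $\SL_2(L)$ and $\PSp_4(L_0,K_0)$ built from its divisor-closed subspaces, or from finite-dimensional enlargements of them, are stable.}

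\medskip
One would like to drop all hypotheses on the subspaces, or at least to deduce stability of the group from stability of its coordinates. Both are impossible.

\medskip\noindent\textbf{Theorem \ref{universal}.} \emph{Every infinite structure in a finite language is interpretable in a simple group $\SL_2(L)$, over a separably closed field, which is stable exactly when the structure is.}

\medskip\noindent\textbf{Theorem \ref{counter}.} \emph{There is a stable pair $(K,L)$ for which $\SL_2(L)$ has the independence property.}

\medskip
The three parts of \cite[Question 4.12]{CC} are answered in Proposition \ref{question}.

\section{Stable fields with monomial subspaces}

\subsection*{Results}

\begin{notation}\label{notn}
Let $F\le E$ be fields of characteristic $p$ with $E^p\le F$, and let $B$ be a $p$-basis of $E$ over $F$. Its elements are called \emph{variables}. Let $\Gamma$ be the $\ffi_p$-vector space with basis $B$. Reading the coordinates $g(b)$ of $g\in\Gamma$ as integers between $0$ and $p-1$, put
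\[\bb^g=\prod_b b^{g(b)},\qquad |g|=\sum_b g(b),\qquad \Gamma_n=\{g: |g|\le n\}.\]
We call $|g|$ the \emph{degree} of $g$. For $D\subseteq\Gamma$, let $V(D)$ be the $F$-span of the monomials $\bb^g$ with $g\in D$, and let $nD$ be the sumset $D+\dots+D$ with $n$ terms. We say $h$ \emph{divides} $g$ if $h(b)\le g(b)$ for all $b$. A nonempty set containing all divisors of its elements is \emph{divisor-closed}. Finally, $\partial_b$ is the partial derivative with respect to $b$, and $\theta_b=b\partial_b$.
\end{notation}

\begin{defn}
A \emph{ladder} for $D\subseteq\Gamma$ is a sequence $(g_i,h_i)_{i\le N}$ in $\Gamma^2$ with $g_i+h_j\in D$ for $i<j$ and $g_i+h_i\notin D$ for all $i$. The set $D$ has the \emph{chain condition} if its ladders have bounded length. Equivalently, chains of finite intersections of translates of $D$ have bounded length.
\end{defn}

Now let $K$ be an imperfect separably closed field of characteristic $p$, with subfields
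\[K^p=K_0\le K_1\le\dots\le K_{m+1}=K.\]
Fix $d$. For $0\le i\le m$, apply Notation \ref{notn} to the \emph{layer} $K_i\le K_{i+1}$: choose a $p$-basis $B_i$ and a set $D_i\subseteq\Gamma_d$, and put $R_i=V(D_i)$. We consider three structures.
\begin{itemize}
\item $\cK$ is the field $K$ with predicates for all $K_i$, $B_i$ and $R_i$.
\item $\cK^+$ is $\cK$ with a predicate for $T(R_i)$ whenever $D_i$ is divisor-closed.
\item $\cB$ is the set $\bigcup B_i$ with predicates for the $B_i$ and, for $k\le d$, the relations ``$b_1+\dots+b_k$ is an element of $D_i$ of degree $k$''.
\end{itemize}

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\cK$ is stable.
\item $\cK^+$ is stable.
\item $\cB$ is stable and every $D_i$ has the chain condition.
\end{enumerate}
Among structures satisfying these conditions, the complete theory of $\cK^+$ is determined by $p$ and the complete theory of $\cB$.
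\end{thm}

\begin{cor}\label{bounded}
Suppose that each variable occurs in at most $k$ elements of $\bigcup D_i$, for some fixed $k$. Then $\cK^+$ is stable. This applies to the structures of \cite[Theorem 2.2]{CC}. It also applies to $\sum_jK_1[a_j]$ and $\sum_jK_1[a_j,b_j]$, where the $a_j,b_j$ are $p$-independent over $K_1$. In all these cases the $D_i$ are divisor-closed, so the tori are included.
\end{cor}

The chain condition does not follow from stability of $\cB$. For an example, remove from $\Gamma_2$ the elements $a_j+b_j$ of an infinite matching; then $(a_j,b_j)_j$ is an infinite ladder.

\subsection*{Algebraic preliminaries}

\begin{lem}\label{chain}\
\begin{enumerate}
\item If the sets $D\cap(D+g)$, $g\ne0$, have bounded size, then $D$ has the chain condition. This holds if each variable occurs in boundedly many elements of $D$.
\item The chain condition is preserved by translations and finite unions.
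\item The class of divisor-closed sets of bounded degree with the chain condition is closed under sums. In particular it contains every $\Gamma_n=n\Gamma_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In a ladder, $g_1\ne g_2$, and $h_3,h_4,\dots$ are distinct elements of $(D-g_1)\cap(D-g_2)$. For the second assertion, a variable occurring in $g$ occurs in $h$ or in $h-g$, for any $h$.

(2) For unions, apply Ramsey's theorem.

(3) Let $X,Y$ be in the class. Reducing coordinates as necessary, each element of $X+Y$ is $x+y$ with $x\in X$, $y\in Y$ and $x(b)+y(b)<p$ for all $b$. Hence $X+Y$ is divisor-closed. Also, any list of variables with sum in $X+Y$ splits into two lists with sums in $X$ and in $Y$.

Take a long ladder for $X+Y$. Translate so that $g_1=0$ and drop the first and last pairs. The remaining entries have degree bounded independently of the length, so they are sums of lists of variables of bounded length. For $i<j$, split the combined list for $g_i+h_j$ as above. By Ramsey's theorem we may assume that the pattern of the splitting is constant. Thus $g_i=g_i'+g_i''$ and $h_j=h_j'+h_j''$, with $g_i'+h_j'\in X$ and $g_i''+h_j''\in Y$ for $i<j$. For each $i$, either $g_i'+h_i'\notin X$ or $g_i''+h_i''\notin Y$. This gives a long ladder for $X$ or for $Y$.
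\end{proof}

The next lemma is a coordinate form of Cartier's description of logarithmic differentials.

\begin{lem}\label{log}
For $u\in E^\times$ there is a unique $\Lambda(u)\in E$ with constant term $0$ such that
\[\theta_bu/u=\theta_b\Lambda(u)+(\theta_bu/u)^p\qquad(b\in B).\]
It involves only variables which occur in $u$. The map $\Lambda:E^\times\to E$ is a homomorphism, and its kernel consists of the nonzero scalar multiples of monomials.
\end{lem}

\begin{proof}
Put $w_b=\theta_bu/u$. Then $\theta_cw_b=\theta_bw_c$. Comparing coefficients, for each $g\ne0$ there is a unique $\lambda_g\in F$ such that the coefficient of $\bb^g$ in $w_b$ is $g(b)\lambda_g$ for every $b$. Put $\Lambda(u)=\sum\lambda_g\bb^g$. Jacobson's identity $\theta_b^pu/u=w_b^p+\theta_b^{p-1}w_b$ and the relation $\theta_b^p=\theta_b$ show that the constant term of $w_b$ is $w_b^p$. Finally, $\Lambda(u)=0$ means that $u$ is a common eigenvector of the $\theta_b$.
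\end{proof}

\begin{prop}\label{torus}
Let $\Gamma_1\subseteq D$ and $R=V(D)$. Then $T(R)$ is contained in
\[H=\{u\in E^\times:\ \partial_bu/u\in V(pD-b)\text{ for all }b\in B\},\]
and $T(R)=H$ if $F$ is separably closed.
\end{prop}

\begin{proof}
The condition says that $\theta_bu/u\in V(pD)$, so $H$ is the group $\Lambda^{-1}(V(pD))$. For $0\neq r\in R$ we have $\theta_br/r=r^{-p}r^{p-1}\theta_br\in V(pD)$. Thus $T(R)\le H$.

Let $F$ be separably closed. As $T(R)$ contains $\ker\Lambda$, it suffices to show that $\Lambda(T(R))$ is the space $W$ of elements of $V(pD)$ with constant term $0$. For this we may assume $D$ finite. The formula $\theta_br/r=r^{p-1}\theta_br/r^p$ shows that $\Lambda:R\setminus\{0\}\to W$ is given by rational functions of the coordinates. Over the dual numbers,
\[\frac{\theta_b(r+\epsilon s)}{r+\epsilon s}=\frac{\theta_br}{r}+\epsilon\,\theta_b(s/r),\]
so the differential of $\Lambda$ at $r$ sends $s$ to $s/r$ minus its constant term.

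By polarization the powers $r^{p-1}$ span $V((p-1)D)$. Hence the quotients $s/r$ span $V(pD)$. So for some $N$ the map $(r_1,\dots,r_N)\mapsto\sum\Lambda(r_j)$ is smooth at some point. The image of its smooth locus is open, and a nonempty smooth variety over $F$ has an $F$-point. Therefore the subgroup $\Lambda(T(R))$ contains the $F$-points of a nonempty open subset of $W$, and so equals $W$.
\end{proof}

Put $\kappa=2^{\aleph_0}$. A set is \emph{small} if it has size at most $\kappa$, and \emph{large} otherwise. Let $K$ be a separably closed field with a $p$-basis $\cP$. Call a small subfield $C$ \emph{good} if $C=C^p[C\cap\cP]$. Then $K/C$ is separable, and the expansion of an element of $C$ in monomials of $\cP$ uses only $C\cap\cP$ and coefficients in $C^p$. Every element $a$ lies in a countable good subfield $C_a$; we fix one, with an enumeration starting with $a$. A small compositum of good subfields is good, and meets $\cP$ in the union of their intersections with $\cP$.

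Suppose that $p$-bases $\cP$ of $K$ and $\cP'$ of $K'$ are coloured. A \emph{good map} is an isomorphism $C\to C'$ between good subfields which takes $C\cap\cP$ onto $C'\cap\cP'$ and preserves colours. Part (1) below is a coloured version of \cite[Remark 2.5(8)]{CC}.

\begin{lem}\label{baf}
Let $K\equiv K'$ be $\kappa^+$-saturated separably closed fields. Suppose that for each colour the two classes are both empty, both singletons, or both large.
\begin{enumerate}
\item The good maps have the back-and-forth property.
\item Given a good $C\le K$, one can divide $K$ into at most $\kappa$ classes with the following property. If $a,a'$ lie in one class, matching the enumerations defines a $C$-isomorphism $CC_a\to CC_{a'}$ which takes $CC_a\cap\cP$ onto $CC_{a'}\cap\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C\to C'$ be good and $a\in K$. Put $S=(C_a\cap\cP)\setminus C$, and choose a colour-preserving bijection of $S$ with some $S'\subseteq\cP'\setminus C'$. Since $K/C$ is separable and $S$ is $p$-independent over $C$, the set $S$ is algebraically independent over $C$; likewise for $S'$. So we obtain a good map $C(S)\to C'(S')$. An isomorphism between subfields over which $K$ and $K'$ are separable is elementary \cite{De}. By saturation the map extends to $CC_a$. The image is generated over its $p$-th powers by $(C'\cap\cP')\cup S'$, so the extension is good.

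(2) Record the ideal of relations of the enumeration over $C$, and which entries lie in $\cP$. The ideal is countably generated, so there are at most $\kappa^{\aleph_0}=\kappa$ possibilities.
\end{proof}

\subsection*{Proofs}

Clearly (2) implies (1) in Theorem \ref{main}. Suppose (1). The structure $\cB$ is definable in $\cK$, so it is stable. The additive groups $y^{-1}R_i$ are uniformly definable, so chains of their finite intersections have bounded length, by the Baldwin--Saxl condition \cite{BS}. Since $\bb^{g}\bb^h\in R_i$ exactly when $g+h\in D_i$, the chain condition follows. This last argument uses only the stability of $(K,R_i)$.

From now on assume (3). If $D_i$ is divisor-closed, insert the field $K_i(B_i\cap D_i)$ into the chain, and give the upper of the two new layers the set $\{0\}$. This preserves (3) and only enriches the structure. So we may assume that the layers in which a torus is named, which we call \emph{toral}, have $D_i$ divisor-closed and $\Gamma_1\subseteq D_i$.

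Expand $\cK^+$ by a sort for each group $\Gamma$, the maps $g\mapsto\bb^g$, the coordinate and coefficient functions, and the maps $(b,f)\mapsto\partial_bf$. Pass to a special elementary extension whose cardinality has cofinality greater than $\kappa^+$. It is $\kappa^{++}$-saturated, and its reduct $\cB$ is special, hence strongly $\kappa^+$-homogeneous \cite[\S 10.4]{Ho}. We keep the same letters for the extension, and work for the present in one layer $F\le E$, omitting the index.

Each $f\in E$ now has a definable, possibly infinite, support $\supp f\subseteq\Gamma$. From here on $V(X)$ means $\{f:\supp f\subseteq X\}$. Thus $R=V(D)$. By transfer, $V(\{g\})=F\bb^g$ and $V(X)V(Y)\subseteq V(X+Y)$. For definable $X,Y$ we have $V(X\cup Y)=V(X)+V(Y)$. Moreover
\begin{equation}\label{der}
\supp\partial_bf=\{g-b:\ g\in\supp f,\ g(b)\ne0\}.
\end{equation}
Put $\Gamma_\omega=\bigcup_{n<\omega}\Gamma_n$, the group generated by $B$, and $A=\bigcup_{n<\omega}V(\Gamma_n)$. Then $A$ is a field between $F$ and $E$, closed under the $\partial_b$.

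\medskip\noindent\emph{Closed sets.}
A \emph{basic} set is a translate, by an element of $\Gamma_\omega$, of $D$, of some $\Gamma_n$, or, in a toral layer, of $pD$. All of these have the chain condition, by Lemma \ref{chain}. A \emph{closed} set is a finite union, possibly empty, of intersections of finitely many basic sets (at least one). Each closed set lies in some $\Gamma_n$, and the least such $n$ is its \emph{degree}.

The closed sets satisfy the descending chain condition. To see this, work inside $\Gamma_n$. If $h\in\Gamma_n\cap(g+\Gamma_e)$, write $h=h'+h''$, where $h'$ collects the variables occurring in $g$. Then
\[h\in h'+\Gamma_{|h''|}\subseteq\Gamma_n\cap(g+\Gamma_e),\]
and there are only finitely many possible $h'$. So the closed subsets of $\Gamma_n$ are generated by translates of finitely many sets. An infinite strictly descending sequence of finite intersections of these translates would give an infinite ladder for one of the sets. By Alexander's subbase lemma, every subset of $\Gamma_n$ is then quasi-compact, which proves the assertion.

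Consequently, if $X$ is closed and $\emptyset\ne Z\subseteq\Gamma_\omega$, then
\[X:Z=\{g:\ g+Z\subseteq X\}=\bigcap_{z\in Z}(X-z)\]
is closed. A nonempty set is \emph{irreducible} if, whenever it lies in a union of two closed sets, it lies in one of them. A sum of irreducible sets is irreducible: if $Y+Z\subseteq X_1\cup X_2$, then $Y\subseteq(X_1:Z)\cup(X_2:Z)$.

\medskip\noindent\emph{Generators.}
For each irreducible closed set $X$ of degree $n\ge1$ we choose a set $\cE_X\subseteq V(X)$, by induction on $n$. Its elements are \emph{generators} of \emph{weight} $n$ and \emph{locus} $\loc x=X$. A \emph{word} is a formal product of generators with all exponents less than $p$. Its weight and locus are the sum of the weights and the sumset of the loci of its factors, counted with multiplicity. The empty word has weight $0$ and locus $\{0\}$. A word with at least two factors is \emph{composite}. The locus of a word $M$ is irreducible, and the value of $M$ lies in $V(\loc M)$.

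Let $U_X$ be spanned by the spaces $V(Y)$, for $Y\subsetneq X$ closed, and by the composite words of weight $n$ with locus contained in $X$. Choose $\cE_X$ to be a basis of $V(X)$ modulo $U_X$, taking $\cE_{\{b\}}=\{b\}$ for $b\in B$. Let $\cE$ be the set of all generators. Noetherian induction gives:
\begin{equation}\label{span}
\parbox{0.8\textwidth}{if $X\subseteq\Gamma_n$ is closed, then $V(X)$ is spanned by the words of weight at most $n$ with locus contained in $X$.}
\end{equation}

Let $(I_n)$ be the statement that the words of weight at most $n$ are linearly independent over $F$. Assume $(I_n)$, and let $f\in V(\Gamma_e)$ with $e\le n$. Then $f$ has a unique expansion in these words, and only weights at most $e$ occur. Applying \eqref{span} to $Y\cap\Gamma_e$ and $\Gamma_{e-1}$, we get for closed $Y$:
\begin{equation}\label{test}
\parbox{0.8\textwidth}{$f\in V(Y\cup\Gamma_{e-1})$ if and only if every word of weight $e$ in $f$ has locus contained in $Y$.}
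\end{equation}

To treat the torus at the same time, we introduce a symbol $x^{[p]}$ for each generator $x$. Its weight is $p$ times that of $x$, and its locus is $p\loc x$. It has no value, but we put
\[\partial_bx^{[p]}=x^{p-1}\partial_bx.\]
A \emph{term} is a word or such a symbol. If $M$ is a term of weight $n$, then $\partial_bM$ lies in both $V(\Gamma_{n-1})$ and $V(\loc M-b)$.

\begin{lem}\label{key}
Assume $(I_{n-1})$, and let $X$ be closed. Let $Q$ be a formal linear combination of terms of weight $n$, each a composite word or a symbol $x^{[p]}$. Suppose that
\[\partial_bQ\in V\bigl((X-b)\cup\Gamma_{n-2}\bigr)\quad\text{for all }b\in B.\]
Then every term of $Q$ has locus contained in $X$.
\end{lem}

\begin{proof}
Delete the terms with locus contained in $X$; this preserves the hypothesis. Suppose that $Q\ne0$. Let $x$ be a generator of greatest weight $w$ occurring in $Q$. Reading $x^p$ as $x^{[p]}$, write
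\[Q=\sum_{j=0}^rq_jx^j,\qquad q_r\ne0,\quad 1\le r\le p,\]
where $x$ does not occur in the $q_j$. For $j\ge1$, $q_j$ is a combination of words of weight $n-jw$, and $q_p$ is a scalar. Put $\varepsilon_j=j$ for $j<p$, and $\varepsilon_p=1$. Then
\[\partial_bQ=\sum_{j=0}^{p-1}(\partial_bq_j+\varepsilon_{j+1}q_{j+1}\partial_bx)\,x^j.\]
The derivative of any generator occurring in $Q$ lies in $V(\Gamma_{w-1})$, so its expansion does not involve $x$. Multiplying out and replacing $p$-th powers by scalars, we see that the coefficient of $x^j$ above is a combination of words of weight at most $n-1-jw$ not involving $x$. So the display gives the expansion of $\partial_bQ$.

If $q_r$ is not a scalar, put $s=r$ and $q=q_r$. If $q_r$ is a scalar, then $r\ge2$, and we put $s=r-1$ and $q=\varepsilon_rq_rx+q_{r-1}$. In both cases:
\begin{itemize}
\item $1\le s<p$, and $q$ is a combination of words of weight $e=n-sw\ge1$;
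\item the coefficient of $x^s$ in $\partial_bQ$ is $\partial_bq$;
\item some word of $q$ has locus not contained in the closed set $Y=X:(s\loc x)$. (In the second case this word is $x$.)
\end{itemize}
If $M$ is a word of weight $e-1$ in $\partial_bq$, then $Mx^s$ is a word of weight $n-1$ in $\partial_bQ$. By \eqref{test}, $\loc M+s\loc x\subseteq X-b$, that is, $\loc M\subseteq Y-b$. Hence $\partial_bq\in V((Y-b)\cup\Gamma_{e-2})$ for every $b$.

Take $g\in\supp q$ of degree $e$, and a variable $b$ occurring in $g$. By \eqref{der}, $g-b$ is an element of $\supp\partial_bq$ of degree $e-1$, so $g\in Y$. Thus $q\in V(Y\cup\Gamma_{e-1})$. Since $e\le n-1$, \eqref{test} shows that every word of $q$ has locus contained in $Y$, a contradiction.
\end{proof}

\begin{prop}\label{basis}
The set $\cE$ is a $p$-basis of $A$ over $F$. For closed $X$, the words with locus contained in $X$ form a basis of $V(X)$.
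\end{prop}

\begin{proof}
By \eqref{span} it suffices to deduce $(I_n)$ from $(I_{n-1})$. Consider a relation $\ell+Q+Q'=0$. Here $\ell$ is a combination of generators of weight $n$, $Q$ of composite words of weight $n$, and $Q'$ of words of lower weight. Let $X$ be the union of the loci of the generators in $\ell$. Then $Q\in V(X\cup\Gamma_{n-1})$, so by Lemma \ref{key} every word of $Q$ has locus contained in $X$. If $\ell=0$, then $X$ is empty, so $Q$ is trivial, and then so is $Q'$.

Otherwise, let $Z$ be maximal among the loci of generators in $\ell$, and let $Z'$ be the union of the others. By irreducibility, $Z\not\subseteq Z'\cup\Gamma_{n-1}$, and the locus of each word of $Q$ lies in $Z$ or in $Z'$. Let $\ell_Z$ be the part of $\ell$ involving $\cE_Z$, and $Q_Z$ the part of $Q$ with loci contained in $Z$. The relation gives
\[\ell_Z+Q_Z\in V\bigl(Z\cap(Z'\cup\Gamma_{n-1})\bigr)\subseteq U_Z.\]
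As $Q_Z\in U_Z$, this contradicts the choice of $\cE_Z$.
\end{proof}

We need to know that the number of generators with a given locus can be read off from $\cB$. Call an irreducible closed set $X$ of degree $n\geq1$ \emph{moving} if it is not contained in $b+\Gamma_{n-1}$ for any variable $b$. In that case, the elements of $X$ which involve one of finitely many given variables lie in a proper closed subset of $X$.

\begin{lem}\label{size}
If $X$ is moving, then $\cE_X$ is large. Otherwise $\cE_X$ is empty, unless $X=\{b\}$ with $b\in B$.
\end{lem}

\begin{proof}
If $X\subseteq b+\Gamma_{n-1}$ and $n\ge2$, then $V(X)=b\,V(X-b)\subseteq U_X$, by \eqref{span}. This gives the second assertion.

Let $X$ be moving. By saturation, choose $g_\alpha\in X$ for $\alpha<\kappa^+$, avoiding every proper closed subset of $X$ definable over the parameters of $X$ and the earlier $g_\beta$. The $g_\alpha$ have degree $n$, and no two share a variable.

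\smallskip\noindent\textbf{Claim.} A closed set $Y\subsetneq X$ contains only finitely many $g_\alpha$.

Suppose it contains $g_{\alpha_1},g_{\alpha_2},\dots$, with increasing indices. Varying its parameters, place $Y$ in a family of closed subsets of $X$ definable over the parameters of $X$. The intersection of the members containing $g_{\alpha_1},\dots,g_{\alpha_k}$ is closed, proper, and definable over these elements and the parameters of $X$. So some member $Y_k$ contains them and omits $g_{\alpha_{k+1}}$. Then $Y_k,\ Y_k\cap Y_{k-1},\ \dots$ is a strictly descending chain of length $k$. By saturation there is an infinite such chain, which is impossible. This proves the claim.

\smallskip
By saturation there is an element of $V(X)$ whose support $S$ contains all the $g_\alpha$ and has no two members sharing a variable. Partition $\kappa^+$ into $\kappa^+$ infinite sets $J$. Choose $f_J\in V(S)$ whose coefficient at $g_\alpha$ is $1$ for $\alpha\in J$ and $0$ otherwise. We show that the $f_J$ are independent modulo $U_X$.

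Suppose that a nontrivial combination $f$ of them equals $f'+Q$. Here $f'\in V(Y)$ with $Y\subsetneq X$ closed, and $Q$ is a combination of composite words of weight $n$. By the claim, we can choose $g=g_\alpha\in\supp f$ outside $Y$, such that no variable of $g$ is among the generators occurring in $Q$. Let $b$ occur in $g$. Then $\partial_bf$ is a nonzero multiple of $\bb^{g-b}$, which is a word of weight $n-1$ and locus $\{g-b\}$. This word does not occur in $\partial_bf'\in V(Y-b)$. Nor does it occur in $\partial_bQ$: by the product rule, each word of weight $n-1$ in $\partial_bQ$ contains a generator occurring in $Q$. This is a contradiction.
\end{proof}

\medskip\noindent\emph{The torus.}
In a toral layer, the predicate for $T(R)$ defines the group $H$ of Proposition \ref{torus}, by transfer. Choose $\cU\subseteq H$ representing a basis of the elementary abelian $p$-group $H/(H\cap A)$. In the other layers put $\cU=\emptyset$. Let $\Lambda_\cE$ be the map of Lemma \ref{log} for the $p$-basis $\cE$ of $A$ over $F$.

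\begin{lem}\label{toral}
In a toral layer:
\begin{enumerate}
\item $\cU$ is $p$-independent over $A$.
\item An element $u\in A^\times$ lies in $H$ if and only if $p\loc x\subseteq pD$ for every generator $x$ occurring in $u$, and every word of $\Lambda_\cE(u)$ has locus contained in $pD$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is the Kolchin--Ostrowski argument \cite{Ko}. Take a shortest linear relation over $A$ among the monomials in $\cU$, and divide by its first term. It becomes $1+v_2+\dots+v_k=0$, with the $v_j\in A^\times H$ in distinct nontrivial cosets of $A^\times$. Since $\partial_bv_j/v_j\in A$, applying $\partial_b$ gives a shorter relation. Hence $\partial_bv_j=0$ for all $b$, so $v_j\in F$, a contradiction.

(2) Put $X=pD$, a divisor-closed set containing $\Gamma_1$. We first note that
\begin{equation}\label{down}
p\loc x\subseteq X\quad\text{implies}\quad\loc x\subseteq X.
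\end{equation}
This is clear for $x\in B$. Otherwise $\loc x$ is moving. Given $g\in\loc x$, choose $g'\in\loc x$ sharing no variable with $g$. Then $g$ divides $g+(p-1)g'\in X$.

By the chain rule and Lemma \ref{log}, $\partial_bu/u=\partial_bQ$, where
\[Q=\Lambda_\cE(u)+\sum_xc_xx^{[p]},\qquad c_x=\Bigl(u^{-1}\frac{\partial u}{\partial x}\Bigr)^p\in F.\]
Here $c_x\ne0$ exactly when $x$ occurs in $u$. So we must show that $u\in H$ if and only if every term of $Q$ has locus contained in $X$. This condition is clearly sufficient.

Conversely, let $u\in H$. Delete from $Q$ the terms with locus contained in $X$, and suppose some term remains. If a generator $x$ remains as a word by itself, then $c_x\neq0$, and by \eqref{down} the term $x^{[p]}$ remains as well. That term has greater weight. So the remaining terms of greatest weight are composite words or symbols, and their sum satisfies the hypothesis of Lemma \ref{key}. This is a contradiction.
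\end{proof}

Extend $\cE\cup\cU$ by a set $\cW$ to a $p$-basis of $E$ over $F$.

\begin{lem}\label{rest}
If $B$ is finite, then $\cU$ and $\cW$ are empty. If $B$ is infinite, then $\cW$ is large, and so is $\cU$ in a toral layer.
\end{lem}

\begin{proof}
If $B$ is finite then $A=E$. Let $B$ be infinite. By saturation $\Gamma/\Gamma_\omega$ is large. In a toral layer it embeds in $H/(H\cap A)$ by $g\mapsto\bb^g$, so $\cU$ is large.

Put $H=\{1\}$ in the other layers, and suppose $\cW$ is small. By saturation there are $k$, $e$ and $w_1,\dots,w_l\in\cW$ such that every element of $E$ lies in a field $F(w_1,\dots,w_l,y_1,\dots,y_k)$ with $y_j\in V(\Gamma_e)\cup H$. We may assume that $\partial_by/y\in V(\Gamma_e)$ for all $y\in H$ and all $b$.

Fix $n$ variables, and consider the corresponding derivations. Each $w_j$ has at most $p^n$ iterated derivatives. The iterated derivatives of $y_j$ lie in a field generated over $F$ by $(n+1)^{e+1}$ elements and closed under these derivations. So any $l+1$ elements of $E$, with the $n$ variables, lie in a field closed under these derivations and generated over $F$ by
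\[n+(l+1)k(n+1)^{e+1}+lp^n\]
elements. Apply this to $f_j=\sum_gb_{j,g}\bb^g$ for $0\le j\le l$, where $\bb^g$ runs over the monomials in the $n$ variables, and the $b_{j,g}$ are distinct further variables. The field then contains all the $b_{j,g}$, which are $(l+1)p^n$ $p$-independent elements. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, concluded]
Restore the indices, and put $\cP=\bigcup_i(\cE_i\cup\cU_i\cup\cW_i)$, a $p$-basis of $K$. Suppose we have a second extension of the same kind, denoted with primes, and an isomorphism $\sigma:\cB\to\cB'$. Then $K\equiv K'$, since the degrees of imperfection agree. The map $\sigma$ extends linearly to the groups $\Gamma_\omega$, and respects the $D_i$, degrees, closed sets and moving sets. Colour $\cP$ and $\cP'$ by giving one colour to each pair
\[(\cE_{i,X},\cE'_{i,\sigma X}),\qquad(\cU_i,\cU_i'),\qquad(\cW_i,\cW_i').\]
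By Lemmas \ref{size} and \ref{rest}, the hypothesis of Lemma \ref{baf} holds.

Good maps preserve expansions in monomials of the $p$-bases, and all our predicates are determined by these expansions. Indeed:
\begin{itemize}
\item $K_i$ is generated over $K^p$ by the part of $\cP$ in the layers below $i$.
\item $B_i$ consists of the elements of $\cE_i$ with a one-point locus, and good maps agree with $\sigma$ on it.
\item $R_i$ is the $K_i$-span of the words in $\cE_i$ with locus contained in $D_i$.
\item In a toral layer, the torus consists of the products $uM$, where $M$ is a monomial in $\cU_i$ and $u\in K_i(\cE_i)^\times$ satisfies the condition of Lemma \ref{toral}(2).
\end{itemize}
Hence good maps are elementary for $\cK^+$.

If the original structures $\cB$ and $\cB'$ are elementarily equivalent, take special extensions of the same cardinality. Then $\sigma$ exists, and the identity on $\ffi_p$ is a good map. This proves the last assertion of the theorem.

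For stability, we count types over a good subfield $C$. Choose a small subset $C_\cB$ of $\cB$ over which the loci of all generators in $C$ are defined. For $a\in K$, record the following.
\begin{itemize}
\item The class of $a$ in Lemma \ref{baf}(2).
\item For each entry of $C_a$ in $\cP$, which set $\cE_i$, $\cU_i$ or $\cW_i$ contains it, and for a generator, a formula of $\cB$ defining its locus with parameters.
\item The type over $C_\cB$, in $\cB$, of the countable sequence of all these parameters.
\end{itemize}
As $\cB$ is stable and $\kappa^{\aleph_0}=\kappa$, there are at most $\kappa$ records. If $a$ and $a'$ have the same record, some automorphism $\sigma$ of $\cB$ over $C_\cB$ matches the two sequences of parameters. The isomorphism $CC_a\to CC_{a'}$ is good for this $\sigma$, so $a$ and $a'$ have the same type over $C$. Thus $\cK^+$ is $\kappa$-stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
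The chain condition holds by Lemma \ref{chain}(1). Every model of the theory of $\cB$ is a disjoint union of countable connected components. Outside the components meeting a parameter set, the type of an element is determined by the isomorphism type of its pointed component. So $\cB$ is stable. In each of the examples, extend the given $p$-independent set to a $p$-basis of its layer.
\end{proof}

\begin{rem}\label{undefinable}
Suppose $\cK$ is stable, and $D_i$ is divisor-closed and contains infinitely many variables. Then $T(R_i)$ is not definable in $\cK$. For if we forget this torus, we may give $\cU_i$ and $\cW_i$ the same colour in the proof above. Over any good $C$, an element of $\cU_i\setminus C$ then has the same type as an element of $\cW_i\setminus C$, and only the first is in the torus.
\end{rem}

\section{The rank 1 case}

In this section $K$ is imperfect of characteristic $2$, and $L$ is a $K^2$-subspace of $K$ containing $K^2$. Write $u(s)$ for the upper unitriangular matrix with entry $s$.

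\begin{fact}[{\cite[Theorems 4.2 and 4.6]{CC}}]\label{bruhat}
The group $\SL_2(L)$ is simple. It equals $TU\cup TUwU$, where $U=u(L)$, $T=\{\mathrm{diag}(t,t^{-1}):t\in T(L)\}$, and $w$ is the antidiagonal matrix with entries $1$. It interprets $(L,+,1)$ together with the map $(s,t)\mapsto s^2t$.
\end{fact}

So $\SL_2(L)$ is definable in $(K,L,T(L))$. In the other direction, the group interprets the relation $xy=z$ on $L$, which is equivalent to $x^2(y^2\cdot1)=z^2\cdot1$. Hence it interprets the field
\[k=\{x\in L:xL\subseteq L\},\qquad K^2\le k\le K,\]
together with its additive subgroup $L^2=\{s^2:s\in L\}$.

\begin{lem}\label{exchange}
Let $F$ be a field with $K^2\le F\le K$. Let $F\le L'\le L\le K$ be $F$-subspaces with $\dim L/L'=c<\infty$. Then every element of $T(L)$ is the product of an element of $T(L')$ and $c$ elements of $L$.
\end{lem}

\begin{proof}
By induction we may take $c=1$. Since $x^{-1}=x/x^2$, it suffices to rewrite the product of two elements $x,y\in L\setminus L'$. Put $y=tx+z$ with $t\in F$ and $z\in L'$. If $z=0$, then $xy\in F$. Otherwise $xyz=(tx^2)z+z^2x\in L$, so $xy\in z^{-1}L$.
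\end{proof}

Let $\cK$ be as in \S\,2, with $p=2$. Say that $L$ is \emph{adapted} to $\cK$ if $L=R_i+S$, where $D_i$ is divisor-closed and $S$ is a finite-dimensional $K_i$-subspace of $K$. By Lemma \ref{exchange}, both $L$ and $T(L)$ are then definable in $\cK^+$. The subspaces of \cite[Theorems 2.2 and 2.6]{CC} are adapted to stable structures $\cK$.

\begin{thm}\label{rank1}\
\begin{enumerate}
\item If $L$ is adapted to a stable $\cK$, then $\SL_2(L)$ is a stable simple group.
\item Suppose that $L=R_i$ with $D_i$ divisor-closed, and that $\cB$ is stable. Then stability of $\SL_2(L)$, stability of $(K,L)$, and the chain condition for $D_i$ are equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{main} and Fact \ref{bruhat}. In (2) we may replace the other $D_j$ by $\{0\}$, and then the chain condition implies both stability assertions. We have seen that stability of $(K,L)$ implies the chain condition. If the group is stable, apply the same Baldwin--Saxl argument to the subgroups $y^{-2}L^2$ of $k$, for $y\in K^\times$.
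\end{proof}

Let $K_L$ be the field generated by $L$. Question 4.12 of \cite{CC} asks whether $T(L)=K_L^\times$; if not, whether $T(L)$ can nevertheless be definable; and whether $\SL_2(L)$ can be stable when $(K,K_L)$ is not. The answers are no, yes, and no. The last is a quick consequence of \cite{CFTY}.

\begin{prop}\label{question}\
\begin{enumerate}
\item If $a,b,c$ are $2$-independent and $L$ is spanned over $K^2$ by $1,a,b,c$, then $1+abc\notin T(L)$.
\item If $L$ has finite dimension over $K^2$, then $T(L)$ and $\SL_2(L)$ are definable in the field $K$.
\item If $\SL_2(L)$ is stable, then $K$ is separably closed and $(K,K_L)$ is stable.
\end{enumerate}
In particular, for finite-dimensional $L$, the group $\SL_2(L)$ is stable if and only if $K$ is separably closed.
\end{prop}

\begin{proof}
(1) For $t=1+abc$, the element $\theta_at/t=(abc+(abc)^2)/t^2$ is not in $V(\Gamma_2)$. Apply Proposition \ref{torus} in $K_L$.

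(2) Apply Lemma \ref{exchange} with $L'=F=K^2$.

(3) The infinite stable field $k$ is separably closed by \cite[Theorem 1.1]{CFTY}, and hence so is its algebraic extension $K$. The pair is stable by \cite[Theorem 2.1]{CC}, or by Corollary \ref{bounded}.
\end{proof}

We now show how complicated these groups can be.

\begin{thm}\label{universal}
For every infinite structure $N$ in a finite language there are a separably closed $K$ and a subspace $L$ such that $\SL_2(L)$ interprets $N$, and $\SL_2(L)$ is stable if and only if $N$ is.
\end{thm}

\begin{proof}
By \cite[Theorem 5.5.1]{Ho}, $N$ is bi-interpretable with a graph in which every vertex has at least two neighbours. Let $P$ be its set of vertices and $Q$ its set of edges. Take a set of indeterminates $B=P\sqcup Q\sqcup\{c_1,c_2,d_1,d_2\}$. Let $K$ be the separable closure of $\ffi_2(B)$, and $F=K^2$. Put
\[I=\{v+e:\ v\in P\text{ is an endpoint of }e\in Q\},\]
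\[D=\Gamma_1\cup I\cup(P+\{c_1,c_2\})\cup(Q+\{d_1,d_2\}),\qquad L=V(D).\]
The set $D$ is divisor-closed. Two vertices lie on at most one edge, so $|I\cap(I+g)|\le4$ for $g\ne0$. By Lemma \ref{chain}, $D$ has the chain condition. The structure $\cB$ is interpretable in the graph. So if $N$ is stable, then so is $\SL_2(L)$.

It remains to interpret the graph in $L$, using addition and the relation $xy=z$. The space $V_P=V(P\cup\{0\})$ equals $\{x\in L:c_1x,c_2x\in L\}$, and $V_Q=V(Q\cup\{0\})$ is definable in the same way. Their intersection is $F$. For $x\in V_P$ and $y\in V_Q$, we have $xy\in L$ exactly when every vertex occurring in $x$ is an endpoint of every edge occurring in $y$.

Hence $x\in V_P\setminus F$ involves just one vertex if and only if there are $y,y'\in V_Q$, linearly independent modulo $F$, with $xy,xy'\in L$. The same test with $P$ and $Q$ interchanged recognizes the edges. Thus the families of spaces $F+Fv$ and $F+Fe$ are definable, and so is incidence between them.
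\end{proof}

\begin{thm}\label{counter}
There are a separably closed $K$ and a subspace $L$ such that $(K,L)$ is stable, while in $\SL_2(L)$ the formula ``$xy$ is conjugate to $u(1)$'' has the independence property.
\end{thm}

\begin{proof}
Take the random bipartite graph on two copies of $\mathbb N$, and number its edges $e=1,2,\dots$. Let $B$ consist of indeterminates $x_i$, $y_j$ and $z_{e,r}$, for $1\le r\le e+1$. Let $K$ be the separable closure of $\ffi_2(B)$, and $F=K^2$. If $e$ joins $i$ to $j$, put
\[w_e=(x_i+y_j)\,z_{e,1}\cdots z_{e,e+1}.\]
Let $L$ be the $F$-span of $1$, the $z_{e,r}$ and the $w_e$.

\smallskip\noindent\textbf{Claim 1.} $x_i+y_j\in T(L)$ if and only if $i$ is joined to $j$.

One direction is clear. Suppose $i$ and $j$ are not joined. Let $\phi(t)$ be the coefficient of $x_iy_j$ in $\theta_{x_i}t/t=t^{-2}\,t\,\theta_{x_i}t$. This is a homomorphism from $K^\times$ to $F$. For $t\in L$, the monomial $x_iy_j$ could only arise from the product of $w_e$ and $\theta_{x_i}w_e$, for an edge $e$ joining $i$ to $j$. So $\phi$ vanishes on $T(L)$, whereas $\phi(x_i+y_j)\ne0$. This proves the claim.

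\smallskip
A matrix conjugating $u(1)$ to $u(s)$ is upper triangular. By Fact \ref{bruhat}, $u(t^2)$ is therefore conjugate to $u(1)$ in $\SL_2(L)$ exactly when $t\in T(L)$. Thus $u(x_i^2)u(y_j^2)$ is conjugate to $u(1)$ exactly when $i$ is joined to $j$. This gives the independence property.

Let $L_n$ be spanned by $1$ and the $z_{e,r},w_e$ with $e\le n$. Let $F_n$ be generated over $F$ by all the $x_i,y_j$ and the $z_{e,r}$ with $e\le n$.

\smallskip\noindent\textbf{Claim 2.} If $l\le n$ and $\ell_1,\dots,\ell_l\in L$ are linearly independent modulo $L_n$, then they are $2$-independent over $F_n$.

Otherwise there are $c_h\in K$, not all zero, with $\sum_hc_h\partial\ell_h=0$ for every $F_n$-derivation $\partial$. Let $\alpha_{h,e}$ and $\beta_{h,e,r}$ be the coefficients of $w_e$ and $z_{e,r}$ in $\ell_h$. Put $\alpha_e=\sum_hc_h\alpha_{h,e}$ and $\beta_{e,r}=\sum_hc_h\beta_{h,e,r}$. For $e>n$, differentiation with respect to $z_{e,r}$ gives
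\[\alpha_ew_e/z_{e,r}=\beta_{e,r}\qquad(1\le r\le e+1).\]
The right sides lie in the $F$-span of the $c_h$, of dimension at most $l<e+1$. If $\alpha_e\ne0$, the left sides are linearly independent. So all these $\alpha_e$ and $\beta_{e,r}$ vanish. The coefficient vectors of the $\ell_h$ modulo $L_n$ are then dependent over $K$, hence over $F$. This proves the claim.

\smallskip
Let $(\hat K,\hat L)$ be a $\kappa^+$-saturated elementary extension, and $\hat F=\hat K^2$. Choose a basis $\cU$ of $\hat L$ modulo the $\hat F$-span $\hat FL$ of $L$. Claim 2 transfers, with $F_n$ replaced by the field generated over $F$ by any finite set of its generators. It shows that $B\cup\cU$ is $2$-independent. Extend this by a set $\cW$ to a $2$-basis of $\hat K$. Give $\cU$ one colour and $\cW$ another. Give each element of $B$ a colour of its own, and do the same for $\cU$ or $\cW$ if it is small.

The countable field $K$ is a good subfield. An element of $\hat K$ lies in $\hat L$ exactly when its expansion is a linear combination of $\cU$ plus a part $a_0\in\hat F(B)$ lying in $\hat FL$. For a good $C\supseteq K$ we have $C\cap\hat FL=C^2L$, by linear disjointness. So good maps which fix $K$ pointwise preserve $\hat L$, and are elementary by Lemma \ref{baf}(1). Let $C$ be a good subfield containing $K$ and all elements with a colour of their own. By Lemma \ref{baf}(2), recording also the colours of the entries, there are at most $\kappa$ types over $C$. Thus $(K,L)$ is stable.
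\end{proof}

\section{The rank 2 case}

Let $K$ be imperfect of characteristic $2$. A \emph{weak indifferent set} consists of $K^2$-subspaces $K^2\le L_0\le K_0\le K$ such that $K_0$ is a vector space over the field generated by $L_0$. The group $\PSp_4(L_0,K_0)$ is the subgroup of $\PSp_4(K)$ generated by the long root groups over $L_0$ and the short root groups over $K_0$.

We use the following facts from \cite[Lemma 5.5 and \S 7]{CC}. The group is simple, and is a finite union of double cosets of $TU$. Here $U$ is the product of the four positive root groups, and
\[T=h_\alpha(T(K_0))\,h_\beta(T(L_0)),\]
where $h_\alpha$ and $h_\beta$ are the coroots of the short and long simple roots. The group interprets $T$ with its actions on $K_0$ and $L_0$.

\begin{thm}\label{rank2}
Suppose that both members of a weak indifferent set are adapted to the same stable structure $\cK$. Then $\PSp_4(L_0,K_0)$ is a stable simple group. In particular this holds for $L_0=R_1$ and $K_0=R_2$ in the setting of \cite[Theorem 2.2]{CC}.

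On the other hand, for the stable pair $(K,L)$ of Theorem \ref{counter}, the group $\PSp_4(L,K)$ is unstable.
\end{thm}

\begin{proof}
The sets $L_0$, $K_0$, $T(L_0)$ and $T(K_0)$ are definable in $\cK^+$. Hence so are $T$, $U$ and the whole group, and Theorem \ref{main} applies.

For the last assertion, $h_\alpha(s)h_\beta(t)$ acts on the short simple root group as multiplication by $s^2t^{-1}$. The orbit of $1$ under $T$ is therefore $T(L)$. So the group interprets $(K,+,T(L))$, which is unstable by Claim 1 in the proof of Theorem \ref{counter}.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} is an exact criterion for monomial subspaces of bounded degree, with the $p$-basis named. If the $p$-basis is omitted, the chain condition remains necessary, but stability of $\cB$ does not. For example, the monomials $b_ub_vb_{uv}$ attached to the edges of the random graph are $p$-independent, so the field with their span is stable.

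We do not have a criterion for arbitrary subspaces, and Theorem \ref{universal} shows that any such criterion must include the problem of recognizing stable graphs. The natural case left open is that of monomials of unbounded degree, beyond those accounted for by the chain of fields. Our induction on weight does not apply there. We do not know whether Theorem \ref{main} holds for all divisor-closed sets when relations of every arity are included in $\cB$.

\end{document}
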